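\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\eps}{\varepsilon}

\title[On short cycle dependence]
{On short cycle dependence:\\ a proof by conjugation with one transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'eray and Rattan counted the factorisations of a permutation of $n$ symbols
into an $n$-cycle and a permutation of type $(n-a)\cup\rho$.  They showed that
the answer depends on the permutation only through its size, its sign and its
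cycles of length less than $a$.  Their proof uses characters, and they asked for
a combinatorial proof valid for every $\rho$.  We give a short, self-contained
one.  It consists of an inclusion-exclusion formula which detects $n$-cycles,
followed by a conjugation with a single transposition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We first fix the notation.

We write $\lambda\vdash n$ when $\lambda$ is a partition of $n$.  It has
$\ell(\lambda)$ parts, of which $m_j(\lambda)$ are equal to $j$.  Permutations of
$[n]=\{1,\dots,n\}$ form the group $\Sym{n}$ and are composed from right to left.
Those of cycle type $\lambda$ form the conjugacy class $C_\lambda$ and have sign
$\eps(\lambda)=(-1)^{n-\ell(\lambda)}$.  Recall that $|C_\lambda|=n!/z_\lambda$, where
$z_\lambda=\prod_j j^{m_j(\lambda)}m_j(\lambda)!$.  Falling powers are denoted by
$(x)_k=x(x-1)\cdots(x-k+1)$, with $(x)_0=1$.

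For $\lambda,\mu\vdash n$, the \emph{connection coefficient} $c^\lambda_{(n),\mu}$
counts the factorisations of a fixed $\sigma\in C_\lambda$ into an $n$-cycle and an
element of $C_\mu$.  The second factor determines the first, and $C_\mu$ is closed
under inversion, so
\begin{equation}\label{EqDefC}
  c^\lambda_{(n),\mu}=\#\{\beta\in C_\mu : \sigma\beta \text{ is an $n$-cycle}\}.
\end{equation}
These numbers are usually computed with characters, as in the work of
R.~Stanley \cite{Stanley}, D.~Jackson \cite{Jackson}, A.~Goupil and G.~Schaeffer
\cite{GS}, and P.~Biane \cite{Biane}.  Their generating function in the monomial
basis has also been obtained through bijections on maps, by A.~Morales and
E.~Vassilieva \cite{MV} and by O.~Bernardi and A.~Morales \cite{BM}.\medskip

Our subject is the case where $\mu$ has a distinguished part $n-a$.  For
$\rho\vdash a$ and $\lambda\vdash n$ with $n>a$, set
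$\nu_\rho(\lambda):=c^\lambda_{(n),(n-a)\cup\rho}$.  The following result is due to
V.~F\'eray and A.~Rattan \cite[Theorem 1.1]{FR}.

\begin{theorem}[F\'eray and Rattan]\label{ThmMain}
Let $\rho$ be a partition of $a\ge1$, and let $Z_\rho$ be the polynomial in
$n,m_1,\dots,m_{a-1}$ given by \eqref{EqZ} below.  For all $n>a$ and all
$\lambda\vdash n$,
\[
  \big(1+m_{n-a}(\rho)\big)\,\nu_\rho(\lambda)
  =\big(1+(-1)^a\eps(\rho)\eps(\lambda)\big)\,(n-a-1)!\;
  Z_\rho\big(n,m_1(\lambda),\dots,m_{a-1}(\lambda)\big).
\]
\end{theorem}

For $\rho=(1)$ one has $Z_\rho=1$.  This is G.~Boccara's theorem \cite{Boccara}:
for $n\ge3$, every odd permutation has $2(n-2)!$ factorisations into an $n$-cycle
and an $(n-1)$-cycle.

\begin{remark}
The factor $1+m_{n-a}(\rho)$ does not appear in \cite{FR}.  It equals $1$ unless
$n-a$ is a part of $\rho$.  In particular it equals $1$ for $n>2a$, which is the range
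treated by the character proof there.  For a fixed $n$ it can be absorbed into
$Z_\rho$, but it is needed if one polynomial is to serve for all $n>a$: for
instance, $\nu_{(1)}((2))$ is $1$ and not $2$.
\end{remark}

Three proofs are given in \cite{FR}.
\begin{itemize}
  \item The one which covers every $\rho$ rests on the character formula for
  connection coefficients, the Murnaghan-Nakayama rule, Littlewood's formula for
  hook characters and the symmetry of characters under transposition of diagrams.
  \item The other two are combinatorial, and are limited to $\rho=(1^a)$.  One
  extends the bijection of R.~Cori, M.~Marcus and G.~Schaeffer \cite{CMS}, and the
  other is an induction starting from Boccara's theorem.
\end{itemize}
A combinatorial proof for arbitrary $\rho$ is left there as an open problem.

We give such a proof.  The only facts about permutations that it uses are the
multiplicativity of the sign and the size of a conjugacy class.  We write the
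indicator function of the $n$-cycles as a signed sum over subsets
(Lemma~\ref{LemSieve}).  Conjugating $\beta$ by a transposition then shows that each
term, once summed over $\beta$ in \eqref{EqDefC}, either cancels or factors
(Lemma~\ref{LemSwap}).  The argument is thus a signed enumeration rather than a
bijection.  The formula it produces (Proposition~\ref{PropFormula}) is classical;
our contribution is the derivation.\bigskip

{\em Outline of the paper.}
Section~\ref{SectProof} contains the whole proof, followed by some small values.
Section~\ref{SectCharacters}, on which the proof does not depend, explains how
the two lemmas relate to earlier work.

\section{Combinatorial explanation}\label{SectProof}

For a partition $\lambda$ of $n\ge1$, define the polynomial $P_\lambda$ and its
coefficients $h_i(\lambda)$ by
\[
  P_\lambda(t):=\frac{1}{1-t}\prod_{j\ge1}(1-t^j)^{m_j(\lambda)}
  =\sum_{i=0}^{n-1}h_i(\lambda)\,t^i .
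\]
Note that $P_\lambda(1)$ is $n$ if $\lambda=(n)$, and is $0$ otherwise.

\subsection{Two lemmas on signs}

\begin{definition}
Let $S\subseteq[n-1]$, put $S^+=S\cup\{n\}$, and let $\pi\in\Sym{n}$.  If
$\pi(S)\subseteq S^+$, exactly one permutation of $S^+$ agrees with $\pi$ on $S$, and
we let $w_S(\pi)$ be its sign.  Otherwise we set $w_S(\pi)=0$.
\end{definition}

The number $w_S(\pi)$ depends only on the restriction of $\pi$ to $S$.  If $\tau$
preserves $S^+$, then $w_S(\tau)$ is the sign of $\tau$ on $S^+$, and hence
\begin{equation}\label{EqMult}
  w_S(\tau\pi)=w_S(\tau)\,w_S(\pi)\qquad\text{whenever }\tau(S^+)=S^+ .
\end{equation}

\begin{lemma}\label{LemSieve}
If $\pi\in\Sym{n}$ has type $\lambda$, then
\[
  \sum_{S\subseteq[n-1]}w_S(\pi)\,(-t)^{|S|}=P_\lambda(t).
\]
\end{lemma}

\begin{proof}
Let $k$ be the length of the cycle of $\pi$ through $n$.  We have
$\pi(S)\subseteq S^+$ exactly when $S$ consists of some of the other cycles,
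together with an arc $\{\pi^{-1}(n),\dots,\pi^{-j}(n)\}$ where $0\le j<k$.  The
associated permutation of $S^+$ is made of the chosen cycles and of a
$(j+1)$-cycle through $n$.  So a chosen cycle of length $l$ contributes the factor
$(-1)^{l-1}(-t)^l=-t^l$, and the arc contributes $(-1)^j(-t)^j=t^j$.  The sum is
therefore $(1+t+\dots+t^{k-1})\prod(1-t^l)$, where the product runs over the cycles
avoiding $n$.  This is $P_\lambda(t)$.
\end{proof}

\begin{example}
Take $\pi=(1\ 2)(3\ 4\ 5)$.  The sets $\emptyset$, $\{4\}$, $\{3,4\}$ contribute
$1$, $t$, $t^2$.  Their unions with $\{1,2\}$ contribute $-t^2$, $-t^3$, $-t^4$, and
all other sets contribute $0$.
\end{example}

The next lemma is the heart of the proof.

\begin{lemma}\label{LemSwap}
For every $S\subseteq[n-1]$, every $\sigma\in\Sym{n}$ and every conjugacy class $C$,
\[
  \sum_{\beta\in C}w_S(\sigma\beta)=w_S(\sigma)\sum_{\beta\in C}w_S(\beta).
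\]
\end{lemma}

\begin{proof}
The set $T=\sigma^{-1}(S^+)$ has $|S|+1$ elements.  In each of the two cases below
we choose $g\in\Sym{n}$ with $g^2=1$ which fixes $S$ pointwise.  Then
$\beta\mapsto g\beta g$ is an involution of $C$, and $w_S(\pi g)=w_S(\pi)$ for all
$\pi$.

Suppose that $S\not\subseteq T$, so that $w_S(\sigma)=0$.  Then $T\setminus S$
contains two distinct points $u$ and $v$, and we take $g=(u\ v)$.  The
transposition $\sigma g\sigma^{-1}=(\sigma(u)\ \sigma(v))$ exchanges two points of
$S^+$, so \eqref{EqMult} gives
\[
  w_S(\sigma\cdot g\beta g)=w_S(\sigma g\sigma^{-1}\cdot\sigma\beta)=-w_S(\sigma\beta).
\]
The involution reverses signs, and the left-hand side of the lemma vanishes too.

Otherwise $T=S\cup\{u\}$ for some $u\notin S$.  We take $g=(u\ n)$, understood as
the identity if $u=n$.  Now $\sigma g(S^+)=\sigma(T)=S^+$, so \eqref{EqMult} gives
\[
  w_S(\sigma\beta)=w_S(\sigma g\cdot g\beta g)=w_S(\sigma)\,w_S(g\beta g).
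\]
Summing over $\beta\in C$ finishes the proof.
\end{proof}

\subsection{Counting factorisations}

\begin{proposition}\label{PropFormula}
For all $\lambda,\mu\vdash n$,
\[
  z_\mu\,c^\lambda_{(n),\mu}=\sum_{i=0}^{n-1}(-1)^i\,i!\,(n-1-i)!\;h_i(\lambda)\,h_i(\mu).
\]
\end{proposition}

\begin{proof}
Relabelling the points of $[n-1]$ shows that $\sum_{\beta\in C_\mu}w_S(\beta)$
depends on $S$ only through $i=|S|$.  Call this sum $W_i$.  Adding over all $S$ of
size $i$ and using Lemma~\ref{LemSieve}, we find
\[
  \binom{n-1}{i}W_i=(-1)^i\,h_i(\mu)\,\frac{n!}{z_\mu}.
\]
Now fix $\sigma\in C_\lambda$.  By Lemma~\ref{LemSieve} at $t=1$, the sum
$\sum_S(-1)^{|S|}w_S(\sigma\beta)$ is $n$ if $\sigma\beta$ is an $n$-cycle, and is $0$
otherwise.  Hence, by Lemma~\ref{LemSwap} and then Lemma~\ref{LemSieve},
\[
  n\,c^\lambda_{(n),\mu}
  =\sum_S(-1)^{|S|}\sum_{\beta\in C_\mu}w_S(\sigma\beta)
  =\sum_S(-1)^{|S|}\,w_S(\sigma)\,W_{|S|}
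  =\sum_{i=0}^{n-1}h_i(\lambda)\,W_i .
\]
It remains to substitute the value of $W_i$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}

Expanding $P_\lambda$ by the binomial theorem shows that $h_i(\lambda)$ is the value
at $m_j=m_j(\lambda)$ of the polynomial
\[
  H_i(m_1,\dots,m_i):=\sum_{\substack{r_1,\dots,r_i\ge0\\ r_1+2r_2+\dots+ir_i\le i}}
  \ \prod_{j=1}^{i}(-1)^{r_j}\binom{m_j}{r_j},\qquad H_0:=1 .
\]
We define
\begin{equation}\label{EqZ}
  Z_\rho(n,m_1,\dots,m_{a-1}):=\frac1{z_\rho}\sum_{i=0}^{a-1}
  (-1)^i\,i!\,(n-1-i)_{a-1-i}\;h_i(\rho)\,H_i(m_1,\dots,m_i).
\end{equation}

Take $\mu=(n-a)\cup\rho$ in Proposition~\ref{PropFormula}.  Since
$P_\mu(t)=P_\rho(t)-t^{n-a}P_\rho(t)$, the sum splits into two.  Replacing $i$ by
$n-1-i$ in the second of these, we get
\[
  z_\mu\,\nu_\rho(\lambda)=\sum_{i=0}^{a-1}(-1)^i\,i!\,(n-1-i)!\,
  \Big(h_i(\lambda)\,h_i(\rho)+(-1)^n\,h_{n-1-i}(\lambda)\,h_{a-1-i}(\rho)\Big).
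\]
The identity $t^{n-1}P_\lambda(1/t)=(-1)^{\ell(\lambda)-1}P_\lambda(t)$ says that
$h_{n-1-i}(\lambda)=(-1)^{\ell(\lambda)-1}h_i(\lambda)$, and likewise
$h_{a-1-i}(\rho)=(-1)^{\ell(\rho)-1}h_i(\rho)$.  So the second term in the bracket is
the first multiplied by
$(-1)^{n+\ell(\lambda)+\ell(\rho)}=(-1)^a\eps(\rho)\eps(\lambda)$.  As
$(n-1-i)!=(n-a)!\,(n-1-i)_{a-1-i}$, we obtain
\[
  z_\mu\,\nu_\rho(\lambda)=\big(1+(-1)^a\eps(\rho)\eps(\lambda)\big)\,(n-a)!\,z_\rho\,
  Z_\rho\big(n,m_1(\lambda),\dots,m_{a-1}(\lambda)\big).
\]
Finally $z_\mu=(n-a)\big(1+m_{n-a}(\rho)\big)z_\rho$, and the theorem follows.
\qed

\subsection{Small values}

We have $H_1=1-m_1$ and $H_2=\binom{m_1-1}{2}-m_2$.  Besides $Z_{(1)}=1$, equation
\eqref{EqZ} therefore gives
\begin{align*}
  Z_{(1,1)}&=\tfrac12\,(n-m_1);\\
  Z_{(2)}&=\tfrac12\,(n+m_1-2);\\
  Z_{(1,1,1)}&=\tfrac16\big((n-1)_2-2(n-2)(m_1-1)+(m_1-1)_2-2m_2\big);\\
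  Z_{(2,1)}&=\tfrac12\big((n-1)_2-(m_1-1)_2+2m_2\big);\\
  Z_{(3)}&=\tfrac13\big((n-1)_2+(n-2)(m_1-1)+(m_1-1)_2-2m_2\big).
\end{align*}
The first three agree with the values computed in \cite[Section 2.4]{FR}.

\section{Relation to the character approach}\label{SectCharacters}

The polynomial $P_\lambda$ is well known: $(-1)^ih_i(\lambda)$ is the value on
$C_\lambda$ of the character indexed by the hook $(n-i,1^i)$.  With this dictionary,
Proposition~\ref{PropFormula} is the usual character sum restricted to hooks.  Such
sums underlie \cite{Stanley,Jackson,GS,Biane}; see \cite[Section 2]{Desai} for a recent
account of the case $\mu=(n)$.  The final step of our proof, which pairs the index
$i$ with $n-1-i$, corresponds to the pairing of transposed hooks in
\cite[Section 2]{FR}.  Lemmas~\ref{LemSieve} and~\ref{LemSwap} replace all the
representation theory which precedes that step.

The definition of $w_S$ was suggested by linear algebra.  The number $w_S(\pi)$ is
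the principal minor indexed by $S$ of the matrix of $\pi$ acting on
$\mathbb{Q}^n/\langle e_1+\dots+e_n\rangle$, in the basis $e_1,\dots,e_{n-1}$.
Lemma~\ref{LemSieve} is then the expansion of $\det(1-t\pi)$ on this space.
Lemma~\ref{LemSwap} could be deduced from Schur's lemma and the irreducibility of
the exterior powers of this representation \cite[Proposition 3.12]{FH}.

The idea of averaging such determinants over $\Sym{n}$ comes from the quadrature
theorem of A.~Marcus, D.~Spielman and N.~Srivastava \cite[Section 4]{MSS}, and from
the work of C.~Hall, D.~Puder and W.~Sawin \cite{HPS}, which uses the
irreducibility just mentioned.  The proof of Lemma~\ref{LemSwap} shows that, for the
present problem, one transposition is enough.

\begin{thebibliography}{CMS12}

\bibitem[BM13]{BM}
O.~Bernardi and A.~H. Morales.
Bijections and symmetries for the factorizations of the long cycle.
\emph{Adv. in Appl. Math.}, 50:702--722, 2013.

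\bibitem[Bia04]{Biane}
P.~Biane.
Nombre de factorisations d'un grand cycle.
\emph{S\'em. Lothar. Combin.}, 51, Art. B51a, 2004.

\bibitem[Boc80]{Boccara}
G.~Boccara.
Nombre de repr\'esentations d'une permutation comme produit de deux cycles de
longueurs donn\'ees.
\emph{Discrete Math.}, 29:105--134, 1980.

\bibitem[CMS12]{CMS}
R.~Cori, M.~Marcus, and G.~Schaeffer.
Odd permutations are nicer than even ones.
\emph{European J. Combin.}, 33:1467--1478, 2012.

\bibitem[Des26]{Desai}
A.~Desai.
Separation probabilities for products of two random cycles.
Preprint, arXiv:2612.04448, 2026.

\bibitem[FH91]{FH}
W.~Fulton and J.~Harris.
\emph{Representation Theory: A First Course}.
Springer, New York, 1991.

\bibitem[FR15]{FR}
V.~F\'eray and A.~Rattan.
On products of long cycles: short cycle dependence and separation probabilities.
\emph{J. Algebraic Combin.}, 42:183--224, 2015.  arXiv:1211.6630.

\bibitem[GS98]{GS}
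A.~Goupil and G.~Schaeffer.
Factoring $n$-cycles and counting maps of given genus.
\emph{European J. Combin.}, 19:819--834, 1998.

\bibitem[HPS18]{HPS}
C.~Hall, D.~Puder, and W.~F. Sawin.
Ramanujan coverings of graphs.
\emph{Adv. Math.}, 323:367--410, 2018.  arXiv:1506.02335.

\bibitem[Jac87]{Jackson}
D.~M. Jackson.
Counting cycles in permutations by group characters, with an application to a
topological problem.
\emph{Trans. Amer. Math. Soc.}, 299:785--801, 1987.

\bibitem[MSS18]{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava.
Interlacing families IV: bipartite Ramanujan graphs of all sizes.
\emph{SIAM J. Comput.}, 47:2488--2509, 2018.  arXiv:1505.08010.

\bibitem[MV09]{MV}
A.~H. Morales and E.~A. Vassilieva.
Bijective enumeration of bicolored maps of given vertex degree distribution.
In \emph{FPSAC 2009}, Discrete Math. Theor. Comput. Sci. Proc. AK, 2009.

\bibitem[Sta81]{Stanley}
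R.~P. Stanley.
Factorization of permutations into $n$-cycles.
\emph{Discrete Math.}, 37:255--262, 1981.

\end{thebibliography}

\end{document}
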